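\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BS}{\backslash}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Fg}{\mathrm{Fg}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\pre}{\preccurlyeq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Decidability of the Lambek Calculus with Divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jipsen and Montagna investigated GBL-algebras, the models of the Lambek
calculus with additives and the law of divisibility. They proved decidability
in the commutative case, leaving open whether the equational theory of all
GBL-algebras is decidable. We prove that it is decidable, and in fact
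PSPACE-complete. For pseudo-BL algebras, the models of H\'ajek's
non-commutative basic logic, the equational theory is coNP-complete. Our
algorithm operates on finite theories, and a deduction theorem packs such a
theory into one equation. The same construction shows that the equational
theory of totally ordered pseudo-BL algebras is undecidable.
\end{abstract}

\section{The Lambek Calculus Extended by Divisibility}

We consider the Lambek calculus with the unit and the additive connectives, and
present it algebraically. Its models are \emph{residuated lattices}: lattices
with a monoid structure and two divisions, such that
$$xy\le z \iff y\le x\BS z \iff x\le z/y.$$
Derivability in an axiomatic extension of the calculus amounts to validity of
equations in the corresponding variety~\cite{GJKO}. Product binds more tightly
than the other operations. It distributes over joins, and we have
\begin{gather*}
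x\BS(y\BS z)=yx\BS z,\qquad x\BS(z/y)=(x\BS z)/y,\\
(x\vee y)\BS z=(x\BS z)\wedge(y\BS z),\qquad (y/(x\BS y))\BS y=x\BS y.
\end{gather*}
The \emph{mirror} of a statement is obtained by reversing products and
exchanging the two divisions. We use these laws and their mirrors without
comment.

A \emph{GBL-algebra} is a residuated lattice that satisfies \emph{divisibility}:
$$y\le x\quad\Longrightarrow\quad x(x\BS y)=y=(y/x)x.$$
It is \emph{integral} if $1$ is its greatest element. In that case
$x(x\BS y)=x\wedge y=(y/x)x$ for all $x,y$. An integral GBL-algebra is
\emph{bounded} if it has a least element, named by a constant $0$. A
\emph{pseudo-BL algebra} is a bounded one that satisfies \emph{prelinearity},
$(x\BS y)\vee(y\BS x)=1=(x/y)\vee(y/x)$; see~\cite{Hajek}.

Every GBL-algebra is the direct product of a lattice-ordered group
($\ell$-group) and an integral GBL-algebra~\cite{GT}. So the work lies in the
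integral case, and below \emph{algebra} means integral GBL-algebra. Adjoining
a new least element embeds any algebra into a bounded one. We therefore allow
$0$ in terms and evaluate terms in bounded algebras. A term is \emph{valid} if
its value is always $1$. The equation $s=t$ holds identically iff
$(s\BS t)\wedge(t\BS s)$ is valid.

A \emph{filter} is a non-empty upward closed set that is closed under product.
We write $\Fg(X)$ for the filter generated by $X$. Each filter is closed under
all the binary operations. A filter $N$ is \emph{normal} if $x\BS nx$ and
$xn/x$ belong to $N$ for all $n\in N$ and all $x$. Normal filters determine
quotients, in which $[x]\le[y]$ iff $y/x\in N$ iff $x\BS y\in N$. A filter $P$
is \emph{prime} if it is proper and $x\vee y\in P$ implies $x\in P$ or
$y\in P$. A \emph{value} of an element $g$ is a filter maximal among those that
omit $g$. Values are prime: the inequality $(x\vee y)(x\vee z)\le x\vee yz$
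gives $\Fg(P,x)\cap\Fg(P,y)=\Fg(P,x\vee y)$.

For a finite set of terms $\Gamma$, we write $\Gamma\vdash t$ if, in every
bounded algebra and under every valuation, the value of $t$ lies in the filter
generated by the values of $\Gamma$. Thus $t$ is valid iff
$\varnothing\vdash t$.

\begin{theorem}\label{Th:main}
The equational theory of GBL-algebras is decidable. It is
$\mathrm{PSPACE}$-complete, and so are the equational theories of integral and
of bounded integral GBL-algebras. The equational theory of pseudo-BL algebras
is $\mathrm{coNP}$-complete.
\end{theorem}

\begin{remark}
The decidability question goes back to Jipsen and Montagna~\cite{JM06,JM09},
and to our knowledge it has remained open. Decidability was known for
$\ell$-groups~\cite{HM} and for generalised MV-algebras~\cite{GT}. It was also
known for commutative GBL-algebras~\cite{JM09}, with a PSPACE upper
bound~\cite{BM}. The commutative results rest on finite models. These cannot
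serve in general, because finite GBL-algebras are commutative~\cite{JM06}.
Nor does Theorem~\ref{Th:main} extend to quasi-equations of GBL-algebras, which
are undecidable~\cite{JM09}.
\end{remark}

\begin{remark}
Our deduction theorem follows an idea of Kanovich, Kuznetsov, and
Scedrov~\cite{KKS}. They study the Lambek calculus with a relevant modality by
passing between single sequents and finite theories, using a deduction theorem
adapted to the available structural rules. Divisibility also admits such a
theorem, with no modality at all (Theorem~\ref{Th:ded}). The relation that it
internalises is $\vdash$. We decide this relation by recursion on the theory,
and obtain the lower bound by internalising a theory of contraction axioms.
The structure theory needed for the recursion is developed in
Sections~\ref{S:arrows} and~\ref{S:local}.
\end{remark}

\section{Examples and Motivations}

For a chain $\Omega$, let $\Aut\Omega$ be the $\ell$-group of its order
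automorphisms, acting on the right and ordered pointwise. We recall Holland's
representation~\cite{Glass}. Call a convex $\ell$-subgroup $C$ of an
$\ell$-group $G$ \emph{prime} if $a\vee b=1$ implies $a\in C$ or $b\in C$; we
allow $C=G$. The right cosets of such a subgroup form a chain $\Omega$. Right
multiplication is a homomorphism $G\to\Aut\Omega$ with transitive image, and
$C$ is the stabiliser of a point. A convex $\ell$-subgroup maximal among those
omitting a given element is prime.

\begin{example}
The \emph{negative cone} $G^-=\{x\mid x\le1\}$ of an $\ell$-group is an algebra
with $x\BS y=x^{-1}y\wedge1$ and $y/x=yx^{-1}\wedge1$. For $u\le1$, the
\emph{interval} $[u,1]$ with the same divisions and the product $xy\vee u$ is a
pseudo-BL algebra. Both satisfy the Wajsberg law
\begin{equation}\tag{W}
y\le x\quad\Longrightarrow\quad y/(x\BS y)=x=(y/x)\BS y.
\end{equation}
We shall use two converse results. Every bounded algebra satisfying (W), that
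is, every pseudo MV-algebra, is isomorphic to an interval~\cite{Dv02}. Every
algebra satisfying $xy/y=x=y\BS yx$ is isomorphic to a negative
cone~\cite{BCGJT}. The two-element algebra, denoted by $\two$, is an interval.
\end{example}

\begin{example}\label{Ex:kite}
Let $G$ be an $\ell$-group, let $I\ni0$ be an interval of $\mathbb Z$, and let
$J=\{j\mid j,j+1\in I\}$. The \emph{kite} over $G$ and $I$ has \emph{small}
elements $s=(s_i)_{i\in I}$ with $s_i\le1$, and \emph{large} elements
$x=(x_j)_{j\in J}$ with $x_j\ge1$. Each kind is ordered coordinatewise, and
large elements lie below small ones. The small elements form the algebra
$(G^-)^I$. For small $s$ and large $x,y$ we have $xy=0$ and $x\BS s=s/x=1$. The
following elements are large:
\begin{align*}
(sx)_j&=s_jx_j\vee1, & (xs)_j&=x_js_{j+1}\vee1,\\
(s\BS x)_j&=s_j^{-1}x_j, & (x/s)_j&=x_js_{j+1}^{-1}.
\end{align*}
Finally, $y/x$ and $x\BS y$ are small, with
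$$(y/x)_j=y_jx_j^{-1}\wedge1,\qquad (x\BS y)_{j+1}=x_j^{-1}y_j\wedge1
\qquad(j\in J),$$
and with any remaining coordinate equal to $1$. Kites are pseudo-BL algebras.
They are due to Dvure\v{c}enskij and Kowalski~\cite{DK}, who generalised
examples from~\cite{JM06}. The formulae show that (W) holds in a kite whenever
$x$ and $y$ are both small or both large.
\end{example}

\begin{example}
Let $B$ and $K$ be bounded algebras and let $\Phi$ be \emph{any} filter of $B$.
Put
$$B[\Phi,K]=\{(b,k)\in B\times K\mid b\in\Phi\text{ or }k=0\}.$$
This set is closed under product, meet, and join. It is residuated: divide in
$B\times K$, and replace the second coordinate by $0$ if the first is outside
$\Phi$. Divisibility could fail for $(b,k)\BS(b',k')$ only when
$b\BS b'\notin\Phi$. But then $b'\notin\Phi$, so $k'=0$, and multiplying by
$(b,k)$ gives the meet $(b\wedge b',0)$. The other division is symmetric. Thus
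$B[\Phi,K]$ is a bounded algebra. The construction is a variant of the poset
products of~\cite{JM10}. It matters here that $\Phi$ need not be normal.
\end{example}

A \emph{block} is an interval or a kite over some $\Aut\Omega$, together with a
point $\alpha\in\Omega$. Its \emph{point filter} is $\{x\mid\alpha x=\alpha\}$
for an interval, and $\{s\text{ small}\mid\alpha s_0=\alpha\}$ for a kite. A
point filter is prime if it is proper.

Let $\Sigma$ be a finite set of terms closed under subterms. The \emph{theory}
of a filter $F$ under a valuation $v$ is $\{t\in\Sigma\mid v(t)\in F\}$. A
subset of $\Sigma$ is \emph{realisable} if it is the theory of some filter of
some bounded algebra. For $U\subseteq\Sigma$ and $t\in\Sigma$, define a term
$t^U$ as follows. If $t\notin U$, then $t^U=0$. If $t\in U$ is a variable or a
constant, then $t^U=t$. If $t=t_1\circ t_2\in U$ for a binary operation
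$\circ$, then $t^U=t_1^U\circ t_2^U$.

We write $U\leadsto T$ if there are a block with point filter $F$ and a
valuation $w$ in this block such that $T=\{t\in U\mid w(t^U)\in F\}$.

\begin{lemma}\label{L:sound}
Let $U$ be the theory of a filter $\Phi$ of $B$. Let $F$ be a filter of a
bounded algebra $K$, and $w$ a valuation in $K$. Then
$\{t\in U\mid w(t^U)\in F\}$ is a theory of the filter $\Phi\times F$ of
$B[\Phi,K]$. In particular, if $U$ is realisable and $U\leadsto T$, then $T$ is
realisable.
\end{lemma}

\begin{proof}
Let $v$ be the valuation in $B$. Give each variable $p\in\Sigma$ the value
$(v(p),w(p^U))$. By induction, each $t\in\Sigma$ gets the value
$(v(t),w(t^U))$.
\end{proof}

We are going to show that these steps, together with intersections, produce all
realisable sets.

\section{Filters and Arrows}\label{S:arrows}

In this section $P,Q,R$ are filters of a fixed algebra. Write $x\pre_P y$ if
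$px\le y$ for some $p\in P$, or equivalently $y/x\in P$. This preorder is
preserved by multiplication on the right. If $x\pre_Py$, then
$x\pre_Px\wedge y$ and $x\vee y\pre_Py$. Every filter containing $P$ is upward
closed under $\pre_P$. Put
$$L_P(x)=\{z\mid x\pre_Pzx\},\qquad \Out(P)=\{x\mid L_P(x)=P\}.$$
The mirror notions are denoted by $\pre'_P$, $L'_P(x)$, and $\In(P)$. For the
point filter of an interval, $x\pre_Py$ means $\alpha x\le\alpha y$. If this
filter is proper, elements of $\Out(P)$ move $\alpha$ without reaching the
bound $\alpha u$.

By divisibility, a factor can be carried from one end of a product to the
other: given $x$ and $z$, there is $z'$ with $zx=xz'$, and conversely.

\begin{lemma}\label{L:stab}
The set $L_P(x)$ is a filter containing $P$. If $x\pre_Py$, then
$L_P(y)\subseteq L_P(x)$. Hence $\Out(P)$ is upward closed under $\pre_P$ and
contains $P$.
\end{lemma}

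\begin{proof}
Clearly $L_P(x)$ is upward closed and contains $P$. Suppose $p_ix\le z_ix$ with
$p_i\in P$ for $i=1,2$, and write $p_2x=xq$. Then
$z_1z_2x\ge z_1xq\ge p_1xq=p_1p_2x$, so $L_P(x)$ is a filter. Next, let
$px\le y$ and $p'y\le zy$ with $p,p'\in P$. Write $px=yk$. Then
$p'px=p'yk\le zyk\le zx$. Finally, $L_P(1)=P$.
\end{proof}

We call $x$ an \emph{arrow} from $P$ to $Q$, and write $x\colon P\to Q$, if
$$zx=xz'\quad\Longrightarrow\quad(z\in P\iff z'\in Q)$$
for all $z,z'$. The mirror of this condition is $x\colon Q\to P$.

\begin{lemma}\label{L:arrow}
We have $x\in\Out(P)$ iff $x\colon P\to Q$ for some $Q$, and $x\in\In(Q)$ iff
$x\colon P\to Q$ for some $P$. If $x\colon P\to Q$, then the following hold.
\begin{enumerate}
\item[(a)] $x\in P$ iff $x\in Q$, and $\Fg(P,x)=\Fg(Q,x)$. In particular, $P=Q$
if $x\in P$.
\item[(b)] $P$ is prime iff $Q$ is prime.
\item[(c)] If $y\pre_Qy'$, then $xy\pre_Pxy'$.
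\item[(d)] If $xy\colon P\to R$, then $y\colon Q\to R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\Out(P)$. The set $Q=\{z'\mid x\pre_Pxz'\}$ is a filter. If $zx=xz'$,
then $z'\in Q$ iff $z\in L_P(x)=P$. Conversely, let $x\colon P\to Q$ and
$px\le zx$ with $p\in P$. Write $px=xq$, so that $q\in Q$. Then $z'=x\BS zx$
lies above $q$ and satisfies $zx=xz'$. Hence $z\in P$. The statement on $\In$
is the mirror one.

For (a), first take $z=z'=x$. Then notice that $zx=xz'$ lies below both $z$
and $z'$. For (b), observe that the relation $zx=xz'$ is total in both
directions and is preserved by joins. For (c), let $qy\le y'$ with $q\in Q$,
and write $xq=px$. Then $p\in P$ and $pxy\le xy'$. For (d), let $z'y=yz''$ and
choose $z$ with $zx=xz'$. Then $zxy=xyz''$, so $z'\in Q$ iff $z\in P$ iff
$z''\in R$.
\end{proof}

\begin{lemma}\label{L:prime}
Let $P$ be prime.
\begin{enumerate}
\item[(a)] If $x\vee y\in\Out(P)$, then $x\pre_Py$ or $y\pre_Px$.
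\item[(b)] If $c\in\Out(P)$ and $e\BS c\pre_Pc$, then $e\in P$ or $c\in P$.
\item[(c)] If $z\notin\In(P)$ and $z\BS w\in\Out(P)$, then $z\BS w\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $j=x\vee y$. Then $((x/j)\vee(y/j))j=j$, so $(x/j)\vee(y/j)\in P$.
Thus $j\pre_Px$ or $j\pre_Py$.

(b) The element $c'=e\BS c=(e\vee c)\BS c$ lies above $c$, so it is in
$\Out(P)$. We have $c'\pre_Pc=(e\vee c)c'$. Hence $e\vee c\in P$.

(c) There are $q\in P$ and $e\notin P$ with $zq\le ze$. Let $c=z\BS w$. Then
$zq(e\BS c)\le ze(e\BS c)\le w$, so $q(e\BS c)\le c$. Now apply (b).
\end{proof}

Let $\Psi_P$ be the filter generated by $\Out(P)\cup\In(P)$. The next two
lemmas show that this filter is absorbed by every element outside $\Out(P)$,
and that it does not change along arrows.

\begin{lemma}\label{L:absorb}
If $P$ is prime and $z\notin\Out(P)$, then $\Psi_P\subseteq L_P(z)$.
\end{lemma}

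\begin{proof}
Let $c\in\Out(P)\cup\In(P)$. We must show $z\pre_Pcz$. Replacing $c$ by the
larger element $cz/z$ does not change $cz$, so assume $c=cz/z$. It is then
equivalent to show $c\in P$. If $c\in\In(P)$, this is the mirror of
Lemma~\ref{L:prime}(c). Otherwise, let $c\colon P\to Q$. If $z\notin\Out(Q)$,
the same mirror statement, applied to $Q$, gives $c\in Q$. Then $c\in P$.

It remains to consider $z\in\Out(Q)$. The element $y=c\BS z$ lies above $z$, so
$y\colon Q\to R$ for some $R$. Write $z=yk$. Then $k\in\Out(R)$ by
Lemma~\ref{L:arrow}(d). Put $m=cy=c\wedge z$. Since $c\in\Out(P)$ and
$z\notin\Out(P)$, Lemma~\ref{L:prime}(a) gives $z\pre_Pc$. Hence $z\pre_Pm$.

As $m\le z$, we have $m\notin\Out(P)$, that is, $pm\le em$ for some $p\in P$
and $e\notin P$. Carry $p$ and $e$ across $c$ and then across $y$. This gives
$mr\le me'$ with $r\in R$ and $e'\notin R$. So $m\notin\In(R)$. The element
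$r'=m\BS mk$ lies above $k$, and therefore $r'\in R$ by
Lemma~\ref{L:prime}(c). Carrying $r'$ back, we get $cz=mk=mr'=p'm$ with
$p'\in P$. Thus $z\pre_Pm\pre_Pcz$.
\end{proof}

\begin{lemma}\label{L:transport}
If $P$ is prime and $x\colon P\to Q$, then $\Psi_P=\Psi_Q$.
\end{lemma}

\begin{proof}
We may assume $x\notin P$, and so $x\notin Q$. Both $\Psi_P$ and $\Psi_Q$
contain $\Fg(P,x)=\Fg(Q,x)$. By mirror symmetry, it suffices to prove
$\Out(P)\subseteq\Psi_Q$ and $\Out(Q)\subseteq\Psi_P$.

Let $y\in\Out(P)$. By Lemma~\ref{L:prime}(a), $x(x\BS y)=x\wedge y$ is in
$\Out(P)$. So $x\BS y\in\Out(Q)$, and $y\ge x(x\BS y)\in\Psi_Q$.

Now suppose that $y\in\Out(Q)$ and $y\notin\Psi_P$. Put $w=x\BS xy$ and
$v=x\BS w$. Then $x\cdot xv\le xw\le xy\le y$, so neither $w$ nor $xv$ is in
$\Psi_P$. By Lemma~\ref{L:absorb}, $pxv\le x\cdot xv\le xy$ for some $p\in P$.
Write $px=xq$ with $q\in Q$. Then $qv\le w$, that is, $x\BS w\pre_Qw$. Since
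$w\ge y$, we have $w\in\Out(Q)$. Lemma~\ref{L:prime}(b) yields
$w\in Q\subseteq\Psi_P$, a contradiction.
\end{proof}

\section{The Structure Around a Value}\label{S:local}

Blok and Ferreirim~\cite{BF} showed that, in the commutative case, the top part
of a subdirectly irreducible algebra satisfies (W). Jipsen and
Montagna~\cite{JM09} extended this to algebras all of whose filters are normal.
In general one cannot factor by a value, and (W) is not the only possibility.
We show that kites are the only other one.

\begin{theorem}\label{Th:local}
Let $P$ be a value of an element $g$ in a bounded algebra. There is a filter
$\Psi\supseteq P\cup\{g\}$ with the following property. For every $\Sigma$ and
every valuation, the theories $U$ of $\Psi$ and $T$ of $P$ satisfy $U=T$ or
$U\leadsto T$.
\end{theorem}

Before the proof we establish a criterion for mapping an algebra into a kite.

\begin{lemma}\label{L:kite}
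Let $K$ be a bounded algebra with a homomorphism onto $\two$. Call the elements
sent to $1$ small, and the others large. Suppose that
\begin{enumerate}
\item[(i)] large elements lie below small ones;
\item[(ii)] the product of two large elements is $0$;
\item[(iii)] $st/t=s=t\BS ts$ for small $s,t$.
\end{enumerate}
Then every prime filter $F$ consisting of small elements is the preimage of the
point filter under a homomorphism from $K$ to a kite block.
\end{lemma}

\begin{proof}
By (iii), the small elements form the negative cone of an $\ell$-group $G$. In
a negative cone, $e\BS c=c$ implies $e\vee c=1$. In this proof $x,y$ are large
and $s,t$ are small. The elements $x^\ell=0/x$ and $x^r=x\BS0$ are small.

First we claim that
\begin{equation}\label{E:reg}
0/x^r=x=x^\ell\BS0.
\end{equation}
Indeed, $x'=0/x^r$ is large, $x'\ge x$, and $x'\BS0=x^r$. The element
$e=x'\BS x$ is small, $x=x'e$, and $e\BS x^r=x'e\BS0=x^r$. So $e\vee x^r=1$,
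and $x'=x'e\vee x'x^r=x$. The other equality is the mirror one. Consequently,
$x\mapsto x^\ell$ and $x\mapsto x^r$ are order anti-isomorphisms from the large
elements onto sets $S_1$ and $S_2$ of small elements.

Next, given $s$, put $c=s\BS0$ and $e=c^\ell\BS s$. Then $s=c^\ell e$, and
$e\BS c=c^\ell e\BS0=c$. For any $y$, let $z=y/c^r$. By (i), $zc^r=y$, and so
$c/z=(0/c^r)/z=y^\ell$. Therefore $e\BS y^\ell=(e\BS c)/z=y^\ell$, which gives
$e\vee y^\ell=1$. Thus every $s$ is the product of an element of $S_1$ and an
element $e$ disjoint from all of $S_1$. It follows that $G$ is a direct product
$G_1\times M_1$ of $\ell$-groups with $G_1^-=S_1$. The projection onto $G_1$ is
given on $G^-$ by $\pi_1(s)=(s\BS0)^\ell$. Symmetrically, $G=G_2\times M_2$
with $G_2^-=S_2$ and $\pi_2(s)=(0/s)^r$.

Define an order isomorphism $\sigma\colon S_1\to S_2$ by $\sigma(x^\ell)=x^r$.
By~\eqref{E:reg}, $s\BS0=0/\sigma(s)$ for $s\in S_1$. For $s,t\in S_1$ we get
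$$st\BS0=t\BS(0/\sigma(s))=(t\BS0)/\sigma(s)=0/\sigma(s)\sigma(t).$$
Hence $\sigma(st)=\sigma(s)\sigma(t)$. So $\sigma$ extends to an isomorphism of
$\ell$-groups $G_1\to G_2$.

The filter $F$ is the negative cone of a prime subgroup of $G$. Let
$\theta_0\colon G\to H\subseteq\Aut\Omega$ be the action on its cosets, with
image $H$, and let $\alpha$ be the trivial coset. Since $H$ is transitive, it
is not a non-trivial direct product. Otherwise each factor would contain a
negative element moving $\alpha$, and the join of these elements would move
$\alpha$ while being equal to $1$. Thus a homomorphism from $G$ onto $H$ kills
$G_1$ or $M_1$, and it also kills $G_2$ or $M_2$.

We define further homomorphisms $\theta_i$ onto $H$. If $i\ge0$ and $\theta_i$
kills $M_1$, put $\theta_{i+1}=\theta_i\sigma^{-1}\pi_2$. If $i\le0$ and
$\theta_i$ kills $M_2$, put $\theta_{i-1}=\theta_i\sigma\pi_1$. (These maps are
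composed from right to left.) Let $I$ be the interval of indices obtained, and
$J=\{j\mid j,j+1\in I\}$. For $j\in J$ we have
$$\theta_j\pi_1=\theta_j,\qquad\theta_{j+1}\pi_2=\theta_{j+1},\qquad
\theta_j(x^\ell)=\theta_{j+1}(x^r).$$
If $I$ has a greatest element $i$, then $\theta_i$ kills $G_1$. If it has a
least element $i$, then $\theta_i$ kills $G_2$.

Map $s$ to the small element of the kite with coordinates $s_i=\theta_i(s)$,
and $x$ to the large element with coordinates
$x_j=\theta_j(x^\ell)^{-1}=\theta_{j+1}(x^r)^{-1}$. This map preserves the
constants, the lattice operations, and all operations on small elements. By
(i) and (ii), it preserves $xy$, $x\BS s$, and $s/x$. For the other operations,
\eqref{E:reg} gives
\begin{align*}
(sx)^\ell&=x^\ell/s, & (s\BS x)^\ell&=\pi_1(x^\ell s), & y/x&=(xy^r)^\ell,\\
(xs)^r&=s\BS x^r, & (x/s)^r&=\pi_2(sx^r), & x\BS y&=(y^\ell x)^r.
\end{align*}
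Applying $\theta_j$ to the first row and $\theta_{j+1}$ to the second, we
obtain the formulae of Example~\ref{Ex:kite}. The remaining coordinates of
$y/x\in G_1$ and $x\BS y\in G_2$ are equal to $1$, as required. By the choice
of $\theta_0$, the preimage of the point filter is $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:local}]
Let $\Oc$ be the set of filters connected to $P$ by finite sequences of arrows,
taken in either direction. All of them are prime. Put $\Psi=\Fg(\Psi_P,g)$.

If $\Psi_P\ne P$, then $g\in\Psi_P$, and $\Psi=\Psi_R$ for all $R\in\Oc$ by
Lemma~\ref{L:transport}. If $\Psi_P=P$, then $\Oc=\{P\}$ by
Lemma~\ref{L:arrow}(a), and every filter properly containing $P$ contains
$\Psi$. In both situations $\Out(R)\cup\In(R)\subseteq\Psi$ for $R\in\Oc$, and
\begin{equation}\label{E:abs}
z\notin\Out(R),\ y\in\Psi\quad\Longrightarrow\quad z\pre_Ryz\le y.
\end{equation}
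In the first situation this is Lemma~\ref{L:absorb}, and in the second it
holds because $L_P(z)\ne P$. The mirror of~\eqref{E:abs} holds as well.

The filter $N=\bigcap\Oc$ is normal in the algebra $\Psi$. Indeed, let
$n\in N$, $x\in\Psi$, and $R\in\Oc$. If $x\colon Q\to R$, then $n\in Q$ and
$nx=x(x\BS nx)$ give $x\BS nx\in R$. If $x\notin\In(R)$, then $x\BS nx\in R$ by
the mirror of~\eqref{E:abs}. The argument for $xn/x$ is symmetric. Let
$K=\Psi/N$. In $K$ we have $[x]\le[y]$ iff $x\pre_Ry$ for all $R\in\Oc$, and
$P/N$ is a prime filter of $K$.

Elements outside $\Psi$ behave as follows.
\begin{enumerate}
\item[(a)] If $x\notin\Psi$ and $y/x\in\Psi$, then $[y/x]=1$, and similarly for
$x\BS y$. Indeed, $x\pre_R(y/x)x\le y$ for all $R\in\Oc$ by~\eqref{E:abs}.
\item[(b)] If $x\notin\Psi$ and $y\in\Psi$, then $[x\vee y]=[y]$, since
$x\pre_Ry$ for all $R\in\Oc$.
\item[(c)] If $x,y\notin\Psi$ and $x\vee y\in\Psi$, then $[x\vee y]$ is the
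least element of $K$. Indeed, if $x\vee y$ were in $\Out(R)$, then
Lemma~\ref{L:prime}(a) would put $x$ or $y$ into $\Psi$. So~\eqref{E:abs}
applies to $z=x\vee y$.
\end{enumerate}

Fix $\Sigma$ and a valuation $v$ with $U\ne T$. Let $d$ be the least element of
$K$ if there is one, and the meet of all $[v(t)]$, $t\in U$, otherwise. The set
$K_d=\{x\in K\mid x\ge d\}$, with the product $xy\vee d$ and the old divisions,
is a bounded algebra. Choose a valuation $w$ in $K_d$ with $w(p)=[v(p)]$ for
variables $p\in U$. Then
$$w(t^U)=[v(t)]\qquad\text{for all }t\in U.$$
This is proved by induction on $t$. If a compound term of $U$ has an argument
outside $U$, then it is a join, or a division whose denominator is outside $U$.
These cases are covered by (a)--(c), and the others are immediate.

It remains to map $K_d$ homomorphically into a block so that, for $t\in U$, the
image of $[v(t)]$ is in the point filter iff $t\in T$.

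This can be done whenever $K$ satisfies (W). In that case $K_d$ satisfies (W),
so it is an interval $[u,1]$ in an $\ell$-group $G$. Let $F=(P/N)\cap K_d$, and
let $j$ be the join of all $[v(t)]$ with $t\in U-T$. Since $P$ is prime,
$j\notin F$. The convex $\ell$-subgroup generated by $F$ omits $j$: if $j$ lies
above a product of elements of $F$ in $G$, then it lies above their product in
$[u,1]$. Extend this subgroup to a prime one that omits $j$. The action on its
cosets gives the required homomorphism.

Now there are three cases.

\textbf{Case 1:} $\Psi_P=P$. By~\eqref{E:abs}, $K\cong\two$, so (W) holds.

\textbf{Case 2:} $\Psi_P\ne P$, and none of the sets $\Out(R)$, $\In(R)$ with
$R\in\Oc$ is a filter different from $\Psi$. We prove the first equality of (W)
in $K$; the second is its mirror. Let $y\le x$ in $\Psi$, and put
$$c=x\BS y,\qquad x'=y/c,\qquad e=x'\BS x.$$
Then $x\le x'$, $x'\BS y=c$, $x=x'e$, $y=x'c$, and $e\BS c=x'e\BS y=c$.

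Suppose that $x'\not\pre_Rx$ for some $R\in\Oc$. By~\eqref{E:abs},
$x'\in\Out(R)$, say $x'\colon R\to Q$. By Lemma~\ref{L:arrow}(c), neither $e$
nor $c$ is in $Q$. For every $z$ we have $e\BS(c/z)=c/z$, so
Lemma~\ref{L:prime}(b) gives
$$c/z\in\Out(Q)\quad\Longrightarrow\quad c/z\in Q.$$
Taking $z=1$, we get $c\notin\Out(Q)$. Now suppose that $z_1,z_2\in\Out(Q)$ and
$z_1z_2\notin\Out(Q)$. By~\eqref{E:abs}, $z_1z_2\pre_Qc$, so $z_1\pre_Qc/z_2$.
Hence $c/z_2$ is in $\Out(Q)$, and thus in $Q$. This means $z_2\pre_Qc$, which
contradicts $c\notin\Out(Q)$. Therefore $\Out(Q)$ is a filter. It omits
$c\in\Psi$, contrary to the assumption of this case. So $[x']=[x]$.

\textbf{Case 3:} $\Psi_P\ne P$, and one of these sets is a filter $S\ne\Psi$.
We verify the hypotheses of Lemma~\ref{L:kite}. They are mirror symmetric, so
we may assume $S=\Out(Q)$ with $Q\in\Oc$. Call the elements of $S$ small, and
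those of $\Psi-S$ large.

Let $x$ be large and $y\in\Psi$. By~\eqref{E:abs}, $x\pre_Qy$, so $y/x\in S$.
Hence a filter containing $S$ and a large element contains $\Psi$. Also, the
join of two large elements $x,x'$ is large, since $x\vee x'\pre_Qx$.

We claim that $x\BS y\in S$ too. As $\Psi_Q=\Psi\ne S$, the set $\In(Q)$
contains a large element. Its join $a$ with $x$ is large and belongs to
$\In(Q)$. Let $a\colon R\to Q$, and put
$$b=a^2/a,\qquad c=b\BS a,\qquad k=c\BS a.$$
These elements lie above $a$, and $ba=a^2$, $a=bc=ck$. We have
$b\colon R\to R_1$ for some $R_1$, and $c\colon R_1\to Q$ by
Lemma~\ref{L:arrow}(d).

Suppose that $k$ is large. Then $k\pre_Qka$ by~\eqref{E:abs}, so
$a=ck\pre_{R_1}cka=a^2$. This says that $b\in R_1$, whence $b\in R$. But then
$a\pre_Rba=a\cdot a$, so $a\in R$, and so $a\in Q$. This is impossible, since
$a$ is large. Thus $k$ is small. From $ak=bck=ba=a^2$ we get $a\in L'_S(a)$,
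and therefore $\Psi\subseteq L'_S(a)\subseteq L'_S(x)$. So $xs\le xy\le y$ for
some $s\in S$, which proves the claim.

It follows that the characteristic function of $S$ is a homomorphism from
$\Psi$ onto $\two$. From now on the argument is mirror symmetric.

For every filter $R$ we have a cancellation property:
\begin{equation}\label{E:canc}
xy\in\Out(R)\quad\Longrightarrow\quad xy/y\pre_Rx.
\end{equation}
Indeed, let $x'=xy/y$ and write $x=kx'$. Then $kxy=kx'y=xy$, so $k\in R$.

Consider $R\in\Oc$ with $R\subseteq S$. Every small element is in $\Out(R)$,
since otherwise \eqref{E:abs} would give $\Psi\subseteq S$. If $x$ and $y$ are
large, then $xy/y$ is small, so $xy\notin\Out(R)$ by~\eqref{E:canc}. Next, let
$x\colon R\to R'$ and $q\in R'$. Then $xq=px$ for some $p\in R$, and so
$xq\in\Out(R)$. If $x$ is small, then $q\ge px$ is small. If $x$ is large, then
$q$ is small by what we have just proved. Thus $R'\subseteq S$. The mirror
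argument covers arrows into $R$. Since $Q\subseteq S$, we conclude that
$R\subseteq S$ for all $R\in\Oc$.

In particular, $N\subseteq P\subseteq S$, and the homomorphism onto $\two$
factors through $K$. By~\eqref{E:abs}, the product of two large elements gives
the least element of $K$, so $K_d=K$ and (ii) holds. Property~\eqref{E:canc}
and its mirror give (iii). For (i), let $s$ be small and $x$ large. They are
comparable under each $\pre_R$ by Lemma~\ref{L:prime}(a), and $s\pre_Rx$ is
impossible. Now Lemma~\ref{L:kite}, with $F=P/N$, provides the required
homomorphism.
\end{proof}

\section{Decidability and Complexity}

A single step is checked by the diagram method of Holland and
McCleary~\cite{HM}.

\begin{lemma}\label{L:NP}
Given $\Sigma$, $U$, and $T$, the problem whether $U\leadsto T$ is in
$\mathrm{NP}$.
\end{lemma}

\begin{proof}
First guess the kind of block. For an interval, replace $0$ by $u\wedge1$ with
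a new variable $u$, and each variable $p$ by $(p\wedge1)\vee(u\wedge1)$.
Expanding the operations turns each $t^U$ into an $\ell$-group term of linear
size.

For a kite, guess which variables are small. This determines which terms are
small. By Example~\ref{Ex:kite}, each coordinate of a compound term depends on
at most one coordinate of each argument, with the index changed by at most $1$.
So, if $n$ bounds the sizes of the terms, only $I\cap[-n-1,n+1]$ matters, and
we guess it. Write the coordinates of a variable $p$ as $p_i\wedge1$ or
$p_j\vee1$, with new variables. Coordinate $0$ of each small $t^U$ is then an
$\ell$-group term of linear size. Large terms are never in the point filter.

In both cases we must decide whether some valuation in some $\Aut\Omega$ makes
prescribed terms fix a point $\alpha$ and the other terms move it. Push
inverses down to the variables. Evaluating a term at $\alpha$ then visits at
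most one new point for each occurrence of a variable, and uses only the order
of the visited points. Guess this finite chain, together with an
order-preserving partial injection for each variable, and check the
evaluations. Every such guess is realised in $\Aut\mathbb Q$, because finite
partial order isomorphisms of $\mathbb Q$ extend to automorphisms.
\end{proof}

\begin{theorem}\label{Th:rec}
A set $T\subseteq\Sigma$ is realisable iff for every $t\in\Sigma-T$ there are a
realisable set $U\supseteq T\cup\{t\}$ and a set $T'\supseteq T$ such that
$U\leadsto T'$ and $t\notin T'$. Consequently, the relation $\vdash$ is
decidable in polynomial space.
\end{theorem}

\begin{proof}
\fbox{$\Rightarrow$}
Let $T$ be the theory of $F$ under $v$. Extend $F$ to a value $P$ of $v(t)$,
and apply Theorem~\ref{Th:local}. Let $U$ and $T'$ be the theories of $\Psi$
and $P$. They differ at $t$, so $U\leadsto T'$.

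\fbox{$\Leftarrow$}
The sets $T'$ are realisable by Lemma~\ref{L:sound}, and their intersection is
$T$. Realisable sets are closed under intersections: take direct products of
algebras and filters. The empty intersection, $\Sigma$, is the theory of an
improper filter.

This equivalence is a recursive test of realisability. Each recursive call is
made on a strictly larger subset of $\Sigma$, so the depth is at most
$|\Sigma|$. By Lemma~\ref{L:NP}, each level needs polynomial space. Finally,
let $\Sigma$ consist of the subterms of $\Gamma$ and $t$. Then $\Gamma\vdash t$
iff every realisable set containing $\Gamma$ contains $t$.
\end{proof}

Now we pack a finite theory into one term. Let $h$ be the meet of $\Gamma$, let
$q$ be a new variable, and put
$$e=q\wedge h,\qquad y=t\wedge e,\qquad D(\Gamma,t)=e/(y/(e\BS y)).$$

\begin{theorem}\label{Th:ded}
$\Gamma\vdash t$ iff $D(\Gamma,t)$ is valid.
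\end{theorem}

In~\cite{KKS} the hypotheses are placed under a modality. Here they are placed
inside an instance of (W), which can fail only when some filter separates them
from the conclusion. The use of Wajsberg-type laws to separate the layers of a
chain is familiar from BL-algebras~\cite{AM}.

\begin{proof}
Write $D$ for $D(\Gamma,t)$.

\fbox{$\Leftarrow$}
Suppose that $v(h)\in\Phi$ and $v(t)\notin\Phi$ for a filter $\Phi$ of $B$. In
$B[\Phi,\two]$, give $q$ the value $(1,0)$, and every other variable $p$ the
value $(v(p),0)$. The first coordinate of $e$ is in $\Phi$, and those of $y$
and $e\BS y$ are not. All three terms have second coordinate $0$. The first
coordinate of $y/(e\BS y)$ is in $\Phi$, as this term lies above $e$, so its
second coordinate is $0/0=1$. Hence $D$ has second coordinate $0$.

\fbox{$\Rightarrow$}
Suppose that $D$ is not valid. It suffices to find a realisable set that
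contains $e$ and omits $y$. Let $\Sigma$ consist of the subterms of $D$. By
Theorem~\ref{Th:local}, there are a realisable $U\ni D$ and a valuation $w$ in
a block with $w(D^U)\ne1$.

If $e\notin U$, then $y/(e\BS y)\notin U$ and $D^U=0/0$, which is impossible.
If $e\in U$ and $y\notin U$, we are done. Let $e,y\in U$. Then
$w(y^U)\le w(e^U)$, and these two elements violate (W). So the block is a kite,
$w(e^U)$ is small, and $w(y^U)$ is large. Apply Lemma~\ref{L:sound} to the
filter of small elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
\emph{The PSPACE upper bound.} For integral and bounded integral algebras this
is Theorem~\ref{Th:rec} with $\Gamma=\varnothing$. An equation holds in all
GBL-algebras iff it holds in all integral ones and in all $\ell$-groups. The
latter problem is in coNP~\cite{GM}.

\emph{The PSPACE lower bound.} Intuitionistic validity of implicational
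formulae is PSPACE-hard~\cite{Statman}. Given such a formula $\varphi$, read
$s\to t$ as $t/s$, and let $\Gamma$ consist of the contraction axioms $s^2/s$
for all subformulae $s$ of $\varphi$. We claim that $\varphi$ is
intuitionistically valid iff $\Gamma\vdash\varphi$.

Heyting algebras are bounded algebras in which $\Gamma$ is valid, which gives
one direction. For the other, suppose that a filter $F$ contains $\Gamma$ and
omits $\varphi$, where we identify terms with their values. Take the Kripke
model whose worlds are the filters containing $F$, ordered by inclusion. A
world forces a variable iff it contains it. By induction, the same holds for
all subformulae of $\varphi$. The only point to check is that
$t\in\Fg(P,s)$ implies $t/s\in P$ for every world $P$. Since $s^2/s\in P$, we
have $s\in L_P(s)$. By Lemma~\ref{L:stab}, $t\in L_P(s)$, and so
$s\pre_Pts\le t$. Thus the model refutes $\varphi$.

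By Theorem~\ref{Th:ded}, $\varphi\mapsto D(\Gamma,\varphi)$ is a polynomial
reduction to validity, and it does not use $0$. To pass to arbitrary
GBL-algebras, take the meet of every variable and every division with $1$. The
resulting term computes in the negative cone, which is an integral GBL-algebra.

\emph{Pseudo-BL algebras.} We claim that $T$ is the theory of a prime or
improper filter of a pseudo-BL algebra iff there is a strictly decreasing
sequence
$$\Sigma=U_0\leadsto U_1\leadsto\dots\leadsto U_m=T.$$

Given a sequence, start with the one-element algebra and apply
Lemma~\ref{L:sound} repeatedly. Suppose that $B$ is prelinear, $\Phi$ is prime
or improper, and $K$ is a block with a proper point filter $F$. Then
$B[\Phi,K]$ is prelinear. Indeed, consider $(b,k)$ and $(b',k')$. If both
$b\BS b'$ and $b'\BS b$ are in $\Phi$, the two divisions are computed
coordinatewise. If $b\BS b'\notin\Phi$, then $b'\BS b\in\Phi$ and $k'=0$, so
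$(b',k')\BS(b,k)$ has second coordinate $1$. The other cases are symmetric.
Moreover, $\Phi\times F$ is prime: $F$ is prime, and $k\in F$ implies $k\ne0$
and hence $b\in\Phi$.

Conversely, argue by induction on $|\Sigma-T|$. Let $T\ne\Sigma$ be the theory
of a prime filter. This filter omits the join $g$ of all $v(t)$ with
$t\in\Sigma-T$. Extend it to a value $P$ of $g$; the theory is still $T$. The
filter $\Psi$ from Theorem~\ref{Th:local} is prime or improper. Indeed, let
$x\vee y\in\Psi$. By prelinearity we may assume $x\BS y\in P$, and then
$y\ge(x\vee y)(x\BS y)\in\Psi$. As $g\in\Psi$, the theory $U$ of $\Psi$
properly contains $T$. So $U\leadsto T$, and the induction hypothesis applies
to $U$.

A term fails in a pseudo-BL algebra iff some prime filter omits it. By the
claim and Lemma~\ref{L:NP}, failure is in NP. For hardness, recall that
GBL-algebras are distributive lattices~\cite{GT}. So a lattice equation holds
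in all pseudo-BL algebras iff it holds in $\two$, and this problem is
coNP-hard~\cite{BHR}.
\end{proof}

\begin{remark}
If $B$ is a Heyting algebra, then so is $B[\Phi,\two]$. Hence the PSPACE lower
bound holds for every variety of bounded integral GBL-algebras that contains
all Heyting algebras. This includes the commutative variety, whose
quasi-equational theory is PSPACE-complete by Bova and Montagna~\cite{BM}.
Their upper bound, obtained by a search through Kripke-style models, is the
closest precedent for Theorem~\ref{Th:rec}.
\end{remark}

\section{An Undecidable Variant}

H\'ajek~\cite{Hajek} also considered the logic of \emph{totally ordered}
pseudo-BL algebras, which we call chains. In chains the term $D$ internalises
ordinary consequence, and the method of~\cite{KKS} leads to undecidability.

\begin{theorem}
The equational theory of pseudo-BL chains is undecidable.
\end{theorem}

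We use two known results. Bludov and Glass~\cite{BG} constructed a finitely
presented group $G$ that has a two-sided invariant total order and an
unsolvable word problem. Dvure\v{c}enskij~\cite{Dv07} proved that every chain
is an ordinal sum of negative cones and intervals of totally ordered groups.
This means that the components are totally ordered among themselves and share
only $1$. If $x\ne1$ lies in a lower component than $y$, then $x<y$ and
$xy=yx=y\BS x=x/y=x$.

\begin{proof}
First, $D(\Gamma,t)$ is valid in all chains iff, in every chain, $t=1$ whenever
all terms of $\Gamma$ equal $1$. If a chain $B$ refutes this implication, then
the chain $B[\{1\},\two]$ refutes $D(\Gamma,t)$, as in Theorem~\ref{Th:ded}.
Conversely, suppose that $D(\Gamma,t)\ne1$ in a chain. Each component satisfies
(W), so $e\ne1$ and $y$ lies in a lower component than $e$. The component of
$e$ and all higher ones form a normal filter. In the quotient, $h=1$ and
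$t\ne1$. Thus it suffices to show that quasi-equations are undecidable in
chains.

Present $G$ as a monoid, with generators $g_1,\dots,g_n$ and relations
$r_j=1$. Given a word $w$ in these generators, let $k\ge2$ bound the lengths of
$w$ and of all $r_j$. Consider the hypotheses
$$z^2\le a_i,\quad a_i^2\le z,\quad a_iz=za_i,\quad r_j(\bar a)=z^{|r_j|},
\quad z\BS z^{2k+1}=z^{2k},$$
and the conclusion $w(\bar a)=z^{|w|}$. We show that this quasi-equation holds
in all chains iff $w=1$ in $G$.

Order $\mathbb Z\times G$ lexicographically, and take its negative cone with a
new least element. The elements $z=(-1,1)$ and $a_i=(-1,g_i)$ satisfy the
hypotheses. They satisfy the conclusion only if $w=1$.

Conversely, let $w=1$, and let the hypotheses hold in a chain. If $z=1$, then
all $a_i=1$ and the conclusion holds. Otherwise, the first two hypotheses put
all $a_i$ into the component of $z$, which comes from a totally ordered group
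$H$. If this component is an interval $[u,1]$, then $z^{2k}\ne u$ by the last
hypothesis, since $z\BS u>u$. Every product of at most $k$ of the elements
$a_i,z$ lies above $z^{2k}$. So, for either kind of component, such products
agree with those in $H$. Hence $g_i\mapsto a_iz^{-1}$ defines a homomorphism
$G\to H$, and $w(\bar a)=z^{|w|}$.
\end{proof}

\section{Future Work}

Our proof of Lemma~\ref{L:prime} uses joins. It therefore does not cover
pseudo-hoops, which satisfy the same axioms but need not have joins. It would
be enough to show that pseudo-hoops and integral GBL-algebras satisfy the same
join-free equations.

Theorem~\ref{Th:rec} gives a semantic decision procedure. We do not have a
corresponding cut-free calculus. Such a calculus would have to combine the
rules for $\ell$-groups~\cite{GM} with an intuitionistic rule that enlarges the
current theory.

Finally, pseudo-BL algebras have a decidable equational theory, while the
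subvariety generated by chains does not. One may ask where the boundary lies,
for instance on which side we find the variety generated by algebras all of
whose filters are normal.

\end{document}
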